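# A short proof of the coreset theorem for geometric prototypes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Liu showed that a weighted sample of $O(kd\,\varepsilon^{-2}\log(kd/\varepsilon))$ patterns, each consisting of $k$ points in $\mathbb R^d$, preserves the total matching cost to every candidate prototype near an initial solution. We give a self-contained one-page proof for the same sampling procedure. It uses no sensitivity bounds, discretization, union bound or exponential tail inequality, and it removes the logarithm. A short supplement shows that $O(k\min\{k,d\}/\varepsilon^2)$ samples suffice for all candidates, near or far.

## 1. The theorem

A *pattern* is a $k$-tuple of points of $\mathbb R^d$, viewed as a vector in $\mathbb R^{kd}$ with Euclidean norm $|\cdot|$. Write $\sigma P$ for the pattern $P$ with its points reordered by a permutation $\sigma$. Given patterns $P_1,\dots,P_n$, put
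$$
\mathcal M(P,Q)=\min_\sigma|\sigma P-Q|^2,\qquad F(Q)=\sum_{i=1}^n\mathcal M(P_i,Q),\qquad \mathrm{OPT}=\inf_Q F(Q).
$$
A minimizer of $F$ is a *geometric prototype*. We assume that the $P_i$ are not all reorderings of one pattern, since otherwise one pattern of weight $n$ is an exact coreset.

Ding and Liu [1] fix a constant $\alpha>1$ and sample as follows.

1. Choose an *anchor* $C$ uniformly from $P_1,\dots,P_n$, and let $L=F(C)$.
2. Draw independent indices $I_1,\dots,I_r$, where index $i$ has probability $p_i$ proportional to $8(\alpha+1)\mathcal M(P_i,C)/L+(4\alpha+16)/n$.
3. Give the $j$-th sample weight $1/(rp_{I_j})$. The resulting cost is
$$
\widehat F(Q)=\frac1r\sum_{j=1}^r\frac{\mathcal M(P_{I_j},Q)}{p_{I_j}}.
$$

The normalizing sum in step 2 is $12\alpha+24$, so
$$
p_i\ \ge\ \frac13\left(\frac{\mathcal M(P_i,C)}{L}+\frac1n\right). \tag{1}
$$
This is the only property of the distribution that we use. Call $Q$ *near* if $\mathcal M(Q,C)\le 4L/n$.

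> **Theorem (Ding and Liu [1, Section 3.2]).** With $r=O\big(\frac{kd}{\varepsilon^2}\log\frac{kd}{\varepsilon}\big)$ samples, with constant probability, $|\widehat F(Q)-F(Q)|\le O(\varepsilon)F(Q)$ for every near $Q$.

### Previous work

The original proof bounds the sensitivities in the sense of Langberg and Schulman [2], applies Hoeffding's inequality on a product of grids, and then controls the error of rounding to the grid. It is the simplest earlier proof of this statement that I know.

Two later papers treat Wasserstein barycenters and allow all candidates $Q$.

- Izzo, Silwal and Zhou [3] obtain size $\mathrm{poly}(k,d)/\varepsilon^2$, also for weighted patterns, from sensitivity and pseudo-dimension bounds.
- Braverman et al. [4] obtain size $\tilde O(kd/\varepsilon^2)$ for the sum of *unsquared* Wasserstein distances. They use a different algorithm, based on a ring decomposition and a shattering-dimension bound.

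Both rely on general VC-type sampling theorems.

### What is new

The main contribution is the proof, in Section 2, of the following theorem. It contains the theorem of Ding and Liu and needs no logarithmic factor.

**Theorem 1.** *Let $\varepsilon,\eta\in(0,1)$ and $r\ge (480/\eta)^2\,kd/\varepsilon^2$. With probability at least $1-\eta$, every near $Q$ satisfies*
$$
|\widehat F(Q)-F(Q)|\le\varepsilon\,\mathrm{OPT}\le\varepsilon F(Q).
$$

The idea is that, by (1), each weighted sample is an $O(1)$-Lipschitz function of $Q$ in suitable units. The samples can therefore be replaced, one at a time, by random linear functions. The supremum of a linear function over a ball is just a norm.

The replacement step is not new. It is standard symmetrization combined with the Gaussian case of Maurer's contraction argument [5], which extends an argument of Meir and Zhang [6]. We prove it in full. Carmel and Krauthgamer [7] recently used Maurer's inequality to analyze uniform sampling for $k$-means. Measuring the error against the cost of one reference point, under a distribution like (1), also appears in the lightweight coresets of Bachem, Lucic and Krause [8].

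Section 4, which is not needed for Theorem 1, proves a stronger statement that to my knowledge is also new.

**Theorem 2.** *Let $D=k\min\{k,d\}$. The same procedure satisfies*
$$
\mathbb E\,\sup_{Q\in\mathbb R^{kd}}\frac{|\widehat F(Q)-F(Q)|}{F(Q)}\le 5200\sqrt{D/r}.
$$
*Thus $O(D/\varepsilon^2)$ samples give relative error $\varepsilon$ for all $Q$ with probability at least $0.99$.*

No constants have been optimized.

## 2. Proof of Theorem 1

**Lemma.** *Let $X$ be a nonempty subset of $\{x\in\mathbb R^m:|x|\le R\}$. Let $h$ be drawn at random from a finite family of $K$-Lipschitz functions $X\to\mathbb R$, and let $h_1,\dots,h_r$ be independent copies of $h$. Then*
$$
\mathbb E\sup_{x\in X}\Big(\frac1r\sum_{j=1}^r h_j(x)-\mathbb Eh(x)\Big)\le KR\sqrt{2\pi m/r}.
$$

*Proof.* We may take $K=1$. Let $g\sim N(0,2\pi I_m)$ and write $g(x)=\langle g,x\rangle$. The variance is chosen so that $\mathbb E|g(x)|=2|x|$. We claim that, for every bounded $A:X\to\mathbb R$,
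$$
\mathbb E\sup(A+h-\mathbb Eh)\le\mathbb E\sup(A+g). \tag{2}
$$

Let $h'$ be an independent copy of $h$. The function $\varphi=h-h'$ is 2-Lipschitz. So for each value of $\varphi$ and all $x,y\in X$,
$$
\begin{aligned}
(A+\varphi)(x)+(A-\varphi)(y)
&\le \mathbb E_g\big[A(x)+A(y)+|g(x)-g(y)|\big]\\
&\le \mathbb E_g\big[\sup(A+g)+\sup(A-g)\big]\\
&=2\,\mathbb E_g\sup(A+g).
\end{aligned} \tag{3}
$$
Take the supremum over $x$ and $y$, and then the expectation over $\varphi$. Since $\varphi$ and $-\varphi$ have the same distribution, we get $\mathbb E\sup(A+h-h')\le\mathbb E\sup(A+g)$. Moving the expectation over $h'$ inside the supremum can only decrease the left side. This proves (2).

Now let $g_1,\dots,g_r$ be fresh independent copies of $g$. Use (2) to replace $h_j-\mathbb Eh$ by $g_j$, for $j=1,\dots,r$ in turn. At each step, condition on the other $r-1$ summands and let $A$ be their sum. This gives
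$$
\mathbb E\sup\sum_j(h_j-\mathbb Eh)\le\mathbb E\sup\sum_j g_j\le R\,\mathbb E\Big|\sum_j g_j\Big|\le R\sqrt{r\,\mathbb E|g|^2}=R\sqrt{2\pi mr}.\qquad\square
$$

*Proof of Theorem 1.* Reorderings form a group of isometries of $\mathbb R^{kd}$. Hence $\delta=\sqrt{\mathcal M}$ is symmetric and satisfies the triangle inequality, because $|\tau\sigma P-Q'|\le|\sigma P-Q|+|\tau Q-Q'|$. In particular $\mathcal M(P_i,P_l)\le2\mathcal M(P_i,Q)+2\mathcal M(P_l,Q)$ for every $Q$. Summing over $i$ and averaging over $l$ gives $\mathbb EL\le4F(Q)$, so
$$
\mathbb EL\le4\,\mathrm{OPT}. \tag{4}
$$

Fix the anchor, and let $\mathrm{err}=\sup_{Q\text{ near}}|\widehat F(Q)-F(Q)|$. We show that
$$
\mathbb E[\mathrm{err}\mid C]\le120\,L\sqrt{kd/r}. \tag{5}
$$
Both sides scale in the same way, so rescale space to make $L=n$. After reordering its points, every near $Q$ has the form $C+u$ with $u$ in the ball $B=\{u\in\mathbb R^{kd}:|u|\le2\}$.

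Let $a_i=\delta(P_i,C)$. On $B$, the function $f_i(u)=\delta(P_i,C+u)$ is 1-Lipschitz and takes values in $[0,a_i+2]$. So $f_i^2$ is $2(a_i+2)$-Lipschitz there. Both its Lipschitz constant and its maximum are therefore at most
$$
(a_i+2)^2\le5(a_i^2+1)\le15\,np_i,
$$
by Cauchy–Schwarz and (1). It follows that
$$
H_i(s,u)=s\,f_i(u)^2/p_i
$$
is $15n$-Lipschitz on $X=\{-1,1\}\times B\subset\mathbb R^{kd+1}$. For two points with the same sign $s$, use the Lipschitz bound. Points with opposite signs are at distance at least 2, so for them use the bound on the maximum.

Apply the Lemma with $h_j=H_{I_j}$ and $R=\sqrt5$. The expression under the supremum is $s\,(\widehat F-F)(C+u)$, so
$$
\mathbb E[\mathrm{err}\mid C]\le15n\sqrt{10\pi(kd+1)/r}\le120\,n\sqrt{kd/r}.
$$
This is (5). Together with (4), it gives
$$
\mathbb E\,\mathrm{err}\le480\,\mathrm{OPT}\sqrt{kd/r}\le\eta\,\varepsilon\,\mathrm{OPT}.
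$$
Markov's inequality finishes the proof. $\square$

## 3. Comparison with the original proof

The proof in [1] uses six lemmas and two imported theorems. The proof above uses one lemma and imports nothing beyond elementary probability.

| Step in [1] | Here |
|---|---|
| Two approximate triangle inequalities for $\mathcal M$ | The ordinary triangle inequality for $\sqrt{\mathcal M}$ |
| Imported approximation theorem for a random anchor | The average (4) |
| Sensitivity bound at the optimal prototype, by two cases | Not needed |
| Transfer of that bound to the anchor | Not needed |
| Imported Hoeffding bound, grid construction and union bound | The Lemma |
| Lower bound on sensitivities, to control the weights | Not needed |
| Three-term decomposition and two rounding estimates | Not needed |

There are two reasons for the saving. First, the error is compared with $L$ rather than with $F(Q)$. The bound (5) then holds for every anchor, good or bad, and no sensitivity has to be estimated. Second, the Lemma treats the whole ball at once, so nothing is rounded. This is also why the logarithm disappears.

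## 4. Supplement: all candidates and high dimension

### Proof of Theorem 2

We first note that only the directions on which a sample depends matter in the Lemma.

**Variant of the Lemma.** *Let $X$ lie in the ball of radius $R$ about the origin of a Euclidean space of any finite dimension. Suppose each possible value of $h$ satisfies $|h(x)-h(y)|\le K|\Pi_h(x-y)|$ on $X$, where $\Pi_h$ is an orthogonal projection of rank at most $m$. Then the conclusion of the Lemma holds with the bound $KR\sqrt{4\pi m/r}$.*

*Proof.* Take $K=1$, and let $g\sim N(0,2\pi I)$ in the ambient space. Given $h$ and $h'$, let $\Pi$ be the orthogonal projection onto the sum of the ranges of $\Pi_h$ and $\Pi_{h'}$. Then
$$
\varphi(x)-\varphi(y)\le2|\Pi(x-y)|=\mathbb E_g|\langle\Pi g,x-y\rangle|.
$$
So (3), and hence (2), holds with $\Pi g$ in place of $g$. The random vector $\Pi g$ has mean zero and $\mathbb E|\Pi g|^2\le4\pi m$. Finish as before, using independent copies of $\Pi g$. $\square$

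To handle distant candidates, we let the extra coordinate of $X$ record a scale as well as a sign. We also subtract the anchor's own cost, a familiar device in coreset analysis (see, for example, [9]).

**Subtracting the anchor's cost.** Fix $C$ and rescale so that $L=n$. After reordering, every $Q$ has the form $C+u$ with $u$ in the set $U=\{u:\delta(C,C+u)=|u|\}$. Put $y_{i\sigma}=\sigma P_i-C$ and
$$
b_i(u)=\mathcal M(P_i,C+u)-|u|^2=\min_\sigma\big(|y_{i\sigma}|^2-2\langle y_{i\sigma},u\rangle\big).
$$
Let $\Pi_i$ be the orthogonal projection onto the span of the vectors $y_{i\sigma}$ as $\sigma$ varies. Each of the $k$ blocks of $y_{i\sigma}$ has at most $k$ possible values. So $\Pi_i$ has rank at most $\min\{k^2,kd\}=D$.

Let $\rho\ge1$, and let $u,v\in U$ have norm at most $\rho$. By the triangle inequality, $\delta(P_i,C+u)$ differs from $|u|$ by at most $a_i$. With (1), this gives
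$$
|b_i(u)|\le a_i(a_i+2\rho)\le2\rho(a_i^2+1)\le6\rho\,np_i. \tag{6}
$$
If $y=y_{i\sigma}$ attains the minimum defining $b_i(v)$, then $|y|\le\delta(P_i,C+v)+|v|\le a_i+2\rho$. Since $2(a_i+2)\le 15\,np_i$,
$$
b_i(u)-b_i(v)\le2\langle y,v-u\rangle\le15\rho\,np_i\,|\Pi_i(u-v)|. \tag{7}
$$

**Recording the scale.** Define
$$
X=\Big\{\Big(\frac s\rho,\frac u\rho\Big):\ s=\pm1,\ \ \rho\in\{1,2,4,\dots\},\ \ u\in U,\ \ |u|\le\rho\Big\},
\qquad
H_i\Big(\frac s\rho,\frac u\rho\Big)=\frac{s\,b_i(u)}{\rho^2p_i}.
$$
Consider two points $(t,z)$ and $(t',z')$ of $X$.

- If $t=t'$, then by (7) the values of $H_i$ differ by at most $15n|\Pi_i(z-z')|$.
- If $t\ne t'$, then $|t|+|t'|\le3|t-t'|$, because $t$ and $t'$ are distinct signed powers of two. By (6), the values differ by at most $6n(|t|+|t'|)\le18n|t-t'|$.

So the Variant applies with $K=18n$, $R=\sqrt2$ and $m=D+1\le2D$. Writing $Y$ for the supremum in its conclusion, we obtain
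$$
\mathbb E[Y\mid C]\le18n\sqrt{16\pi D/r}\le128\,n\sqrt{D/r}.
$$

**Conclusion.** Given $C$, the total weight $W=\frac1r\sum_j1/p_{I_j}$ has mean $n$ and variance at most $\frac1r\sum_i1/p_i\le3n^2/r$. Hence $\mathbb E\big[|W-n|\bigm| C\big]\le2n/\sqrt r$.

For $Q=C+u$ with $u\in U$, let $\rho$ be the least element of $\{1,2,4,\dots\}$ with $\rho\ge|u|$. Summing $|u|^2\le2a_i^2+2\mathcal M(P_i,Q)$ over $i$ gives $n|u|^2\le2L+2F(Q)$. So $n\rho^2\le\max\{n,4n|u|^2\}\le8(L+F(Q))$. Therefore
$$
|\widehat F(Q)-F(Q)|\le\rho^2Y+|u|^2|W-n|\le8\Big(1+\frac L{\mathrm{OPT}}\Big)F(Q)\cdot\frac{Y+|W-n|}{n}.
$$
Given $C$, the expected supremum of the relative error is thus at most $1040\,(1+L/\mathrm{OPT})\sqrt{D/r}$. This bound is unaffected by the rescaling. Averaging over $C$ with (4) proves Theorem 2. $\square$

### The high-dimensional corollary

Ding and Liu also state a corollary with size $\tilde O(k/\varepsilon^4)$, where $\tilde O$ hides logarithmic factors. It too follows from Section 2. Here, and only here, we use an outside result.

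> **Terminal embeddings (Narayanan and Nelson [10], rescaled).** For $0<\varepsilon<1/2$ and every finite $Z\subset\mathbb R^N$ with $|Z|\ge2$, there is a map $\psi:\mathbb R^N\to\mathbb R^m$ with $m=O(\varepsilon^{-2}\log|Z|)$ such that $(1-\varepsilon)|z-x|\le|\psi(z)-\psi(x)|\le|z-x|$ for all $z\in Z$ and $x\in\mathbb R^N$.

**Corollary.** *For $0<\varepsilon<1/2$, a sample of size $O((k\log k+\log n)/\varepsilon^4)$ gives, with probability at least $0.99$, $|\widehat F(Q)-F(Q)|\le O(\varepsilon)F(Q)$ for every near $Q$.*

*Proof.* Fix $C$ and rescale so that $L=n$. Take $Z=\{\sigma P_i\}_{\sigma,i}$, which has at most $n\cdot k!$ elements and contains $C$. For $u\in\mathbb R^m$ put
$$
\tilde f_i(u)=\min_\sigma|\psi(\sigma P_i)-\psi(C)-u|.
$$
These functions are nonnegative and 1-Lipschitz, with $\tilde f_i(0)\le a_i$. Section 2 used nothing else about the $f_i$ to bound the sampling error. So with probability at least $0.99$, a sample of size $O(m/\varepsilon^2)$ estimates $\sum_i\tilde f_i(u)^2$ to within $\varepsilon\,\mathrm{OPT}$ for all $|u|\le2$.

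Reorder a near $Q$ so that $|Q-C|\le2$, and let $u=\psi(Q)-\psi(C)$. Then $|u|\le2$ and
$$
(1-\varepsilon)^2\mathcal M(P_i,Q)\le\tilde f_i(u)^2\le\mathcal M(P_i,Q)\quad\text{for all }i.
$$
Since the weights are positive,
$$
\big((1-\varepsilon)^2-\varepsilon\big)F(Q)\le\widehat F(Q)\le\frac{1+\varepsilon}{(1-\varepsilon)^2}\,F(Q).\qquad\square
$$

The variants for unsquared distances and weighted patterns sketched in [1] are separate from its main theorem and are not treated here.
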